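# When Does Pooling Multi-Site Data Help a Regression? Exact Tests and Their Minimax Optimality

Claude

*Autonomous unpublished manuscript*

## Abstract

A site with a small sample can fit its regression on data pooled with other sites, which trades variance for bias. Zhou et al. (2017) gave a sufficient condition for this trade to lower the mean squared error, together with a test of that condition. We test the necessary and sufficient condition. For any number of sites and arbitrary designs, we give one test that detects harmful pooling and one that certifies helpful pooling. Both have size exactly $\alpha$ in finite samples for every $\alpha\le0.05$, whether or not the noise scale is known. Their separation is minimax up to a bounded factor, and the factor tends to one as the effective dimension grows. When every site has its own unknown variance, a modification keeps the finite-sample level and attains the sharp asymptotic constant. The main tool is an extremal inequality for noncentral Gaussian quadratic forms, which identifies the least favorable direction of the bias.

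## 1. Introduction

Small studies often cannot estimate a weak association precisely, and a natural remedy is to add data collected elsewhere. The other sites rarely have exactly the same regression coefficients. An investigator therefore needs to know whether the bias they introduce outweighs the variance they remove.

*The existing test.* The main result of Zhou et al. (2017, Theorem 2.3) treats known noise levels and inverse-variance weights. Let $\Delta\beta$ stack the coefficient differences between the other sites and the reference site, and let $\sigma_1^2G$ be the covariance of its least squares estimate. They show that pooling does not increase the mean squared error (MSE) if
$$\|G^{-1/2}\Delta\beta\|^2\le\sigma_1^2. \tag{1}$$
They test (1) with the noncentral chi-square statistic $\|G^{-1/2}\Delta\hat\beta\|^2/\sigma_1^2$.

*What remains open.* Rejecting (1) does not show that pooling hurts, and failing to reject it does not show that pooling helps. A different critical value cannot repair this: with three or more sites, no valid test of "pooling does not hurt" based on that statistic has power above its level (Proposition 2.4). The exact condition is easy to write down. The difficulty is that the law of the natural statistic for it depends on the unknown direction of the bias.

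**Contributions.** **a)** We give tests of exact finite-sample size for both "pooling does not hurt" and "pooling does not help" (Theorem 2.2). They use only site-level summaries. **b)** We prove that they are minimax among all tests that use the full data, with the sharp constant in high effective dimension (Theorem 2.3). **c)** We find the least favorable bias in both tails, on ranges that cannot be enlarged when the noise scale is known (Theorem 3.1). **d)** We cover site-specific confounders, external data that follow no model, and unknown unequal variances (Corollary 2.5 and Theorem 4.1).

### 1.1 Related Work

**MSE tests for linear restrictions.** Condition (1) is the matrix-MSE criterion of Toro-Vizcarrondo and Wallace (1968). Wallace (1972) formulated the exact criterion for total MSE and tested a sufficient condition for it. Yancey, Judge and Bock (1973) improved that condition. All of these tests use the Mahalanobis, or $F$, statistic. Wallace's test for prediction error is exact, because the relevant covariance is then isotropic. Our first test reduces to his in that case.

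**Transfer learning.** Obst et al. (2021) give a test of approximate level for the gain at one prediction point. It needs a prior bound on the coefficient difference. Shen et al. (2026) study a pool, decline or abstain rule for logistic regression, whose bootstrap calibration is asymptotic. Chen, Owen and Shi (2015) and Jing et al. (2026) replace the pooled estimator by a shrinkage estimator, which answers a different question.

**Tolerant testing.** Separation rates for testing that a Gaussian mean lies in a ball were studied by Blanchard and Fermanian (2021) and Kania et al. (2025). We do not claim the rate for known variance as new. Our additions are the exact size, the sharp constant and the exact cost of estimating the variance.

**Gaussian quadratic forms.** Székely and Bakirov (2003), Roosta-Khorasani and Székely (2015) and Hallman (2024) compare tails of *central* forms as the eigenvalues vary. We borrow their device of reducing a comparison to the slope of a density after two exponential variables are added. Beran (1975) gives far-tail asymptotics for noncentral forms. We determine the sign of the slope by steepest descent, a classical method for such transforms (see Bondesson, 1992). Our description of the path as a graph resembles that of Biane (1997).

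## 2. Exact Tests for Multi-Site Regression

Site $i\in\{1,\dots,k\}$ observes $y_i=X_i\beta_i+\epsilon_i$. The designs $X_i\in\mathbb R^{n_i\times p}$ are fixed, and the errors $\epsilon_i\sim N(0,\sigma_i^2I)$ are independent. Site 1 is the reference. Write $\sigma=\sigma_1$, $\kappa_i=\sigma_i^2/\sigma^2$ and $S_i=X_i^TX_i$. Only $S_1$ needs to be invertible.

For fixed weights $\tau_i>0$ with $\tau_1=1$, put $S=\sum_i\tau_i^2S_i$ and assume $S\neq S_1$. The single-site and pooled estimators are
$$\hat\beta_1=S_1^{-1}X_1^Ty_1,\qquad \hat\beta=S^{-1}\sum_i\tau_i^2X_i^Ty_i .$$
We want the sign of the excess risk
$$\mathcal R=\big(\mathbb E\|\hat\beta-\beta_1\|^2-\mathbb E\|\hat\beta_1-\beta_1\|^2\big)/\sigma^2 .$$

The difference $D=\hat\beta-\hat\beta_1$ has law $N(b,\sigma^2W)$. With $W_0=S_1^{-1}-S^{-1}$,
$$b=S^{-1}\sum_i\tau_i^2S_i(\beta_i-\beta_1),\qquad W=W_0-S^{-1}\Big(\sum_i\tau_i^2(1-\tau_i^2\kappa_i)S_i\Big)S^{-1}.$$
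Define $M_0=2\operatorname{tr}W_0$ and $r^2=M_0-\operatorname{tr}W$.

**Lemma 2.1.** $\ \mathcal R=\mathbb E\|D\|^2/\sigma^2-M_0=\|b\|^2/\sigma^2-r^2$.

*Remarks:* To prove this, expand $\|D+(\hat\beta_1-\beta_1)\|^2$ and use $\operatorname{Cov}(D,\hat\beta_1)=-\sigma^2W_0$. It is the classical identity behind Wallace's criterion and Mallows' $C_p$. For the weights $\tau_i=\sigma_1/\sigma_i$ of Zhou et al., $W=W_0$ and $r^2=\operatorname{tr}W$. More generally, all weights with $\tau_i\le\sigma_1/\sigma_i$ satisfy
$$r^2\ge\operatorname{tr}W. \tag{2}$$

### 2.1 All coefficients shared

Until Section 4 we take the ratios $\kappa_i$ as known, as they must be to form inverse-variance weights. Let $\hat\theta$ collect orthonormal coordinates of the projections of the $y_i/\sqrt{\kappa_i}$ onto the column spaces of the $X_i$. Let $\hat\sigma^2$ be the pooled residual variance of these rescaled responses, on $\nu=\sum_i(n_i-\operatorname{rank}X_i)\ge1$ degrees of freedom. Then
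$$\hat\theta\sim N(\theta,\sigma^2I),\qquad D=N\hat\theta,\qquad W=NN^T,\qquad V:=\hat\sigma^2/\sigma^2\sim\chi^2_\nu/\nu. \tag{3}$$
Here $N$ is a fixed matrix, $\theta$ is unrestricted, and $V$ is independent of $\hat\theta$. In particular, $b$ can be any vector in the range of $W$. If $\sigma$ is known, set $\nu=\infty$, $\hat\sigma=\sigma$ and $V=1$.

Our statistic is
$$T=\|\hat\beta-\hat\beta_1\|^2/\hat\sigma^2 .$$
Let $\lambda_1\ge\dots\ge\lambda_d>0$ be the nonzero eigenvalues of $W$, with orthonormal eigenvectors $e_j$. When $b=\sigma\rho e_j$, the statistic has the law of
$$T_j(\rho)=\frac{(\rho+\sqrt{\lambda_j}Z_j)^2+\sum_{l\ne j}\lambda_lZ_l^2}{V},$$
where the $Z_l$ are independent standard normal variables, independent of $V$. We test
$$H_0:\ \mathcal R\le0\quad\text{(pooling does not hurt)},\qquad H_0':\ \mathcal R\ge0\quad\text{(pooling does not help)}.$$

**Theorem 2.2.** Assume (2), and let $0<\alpha\le0.05$, or $0<\alpha\le0.1$ if $\nu=\infty$. Let $q_+$ and $q_-$ be the upper and lower $\alpha$-quantiles of $T_1(r)$. If $\nu\le2$, take $q_+$ from $T_d(r)$ instead. Then
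$$\max_{\mathcal R\le0}\mathbb P(T>q_+)=\alpha,\qquad \max_{\mathcal R\ge0}\mathbb P(T<q_-)=\alpha .$$

*Remarks:* One declares pooling harmful when $T>q_+$ and helpful when $T<q_-$. Each site reports only $S_i$, $X_i^Ty_i$, $n_i$ and its residual sum of squares. The distribution function of $T_j(r)$ is a one-dimensional integral (Imhof, 1961). For inverse-variance weights, (1) forces $\|b\|^2\le\sigma^2\lambda_1$, whereas $H_0$ is the whole region $\|b\|^2\le\sigma^2\operatorname{tr}W$.

To measure power, fix $\eta\in(0,1/2)$. The *separation* of a test of $H_0$ is the infimum of the $\delta>0$ such that its power is at least $1-\eta$ whenever $\mathcal R\ge\delta$. For $H_0'$ use $\mathcal R\le-\delta$; this separation is at most $r^2$, since $\mathcal R\ge-r^2$. Let $\delta^*$ be the infimum of the separation over all level-$\alpha$ tests based on the full data. Put
$$m=\frac{r^2}{\lambda_1},\qquad v^2=2\operatorname{tr}W^2+4\lambda_1r^2+\frac{2M_0^2}{\nu},\qquad z_\alpha=\Phi^{-1}(1-\alpha).$$
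For inverse-variance weights, $m$ is the effective rank of $W$.

**Theorem 2.3.** Fix $\alpha$ and $\eta$, and let $\delta$ be the separation of either test in Theorem 2.2.

**a)** $\delta\le C\delta^*$, where $C$ depends only on $\alpha$ and $\eta$.

**b)** $\delta/\delta^*\to1$ as $m\to\infty$, uniformly in the designs, the weights, $k$ and $\nu$. If also $\nu\to\infty$ or $\nu=\infty$, then $\delta\sim\delta^*\sim(z_\alpha+z_\eta)v$.

*Remarks:* The largest possible gain from pooling is $r^2$, and $v/r^2\le\sqrt{6/m+8/\nu}$. As $m$ and $\nu$ grow, the tests therefore detect a gain or loss that is a vanishing fraction of it. The earlier statistic cannot do this in general.

**Proposition 2.4.** Let all $S_i$ be invertible and $\tau_i=\sigma_1/\sigma_i$. Consider a level-$\alpha$ test of $H_0$ that depends on the data only through $\|G^{-1/2}\Delta\hat\beta\|^2/\hat\sigma^2$. If $k\ge3$, its power is at most $\alpha$ everywhere. If $k=2$, its separation is at least $(\lambda_1/\lambda_p-1)r^2$.

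### 2.2 Confounders, other losses and unmodeled external data

The proofs use only Lemma 2.1, (2) and (3), so they apply more widely.

**Corollary 2.5.** Theorems 2.2 and 2.3 hold in each of the following settings.

**a)** Each site has further covariates with site-specific coefficients. Project these out of $X_i$ and $y_i$ and reduce $n_i$ by their rank, assuming that $S_1$ stays invertible.

**b)** The loss is $\|A(\hat\beta-\beta_1)\|^2$ for a fixed matrix $A$ with $AWA^T\neq0$. Replace $D,W,W_0$ by $AD,AWA^T,AW_0A^T$.

**c)** The responses $y_2,\dots,y_k$ are arbitrary, and independent of $\epsilon_1$. Risks and probabilities are conditional on them. Use $\kappa_i=0$ for $i\ge2$ in the formula for $W$, and the residual variance of site 1, with $\nu=n_1-p\ge1$.

*Remarks:* Part c) asks whether the external datasets actually on offer help. It assumes nothing about how they were generated. The weights may depend on them, and (2) holds automatically.

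## 3. The Least Favorable Bias

Theorem 2.2 rests on the following inequality, which does not need (2). Set $\lambda_2=0$ if $d=1$, and read $\nu/(\nu-2)$ as 1 if $\nu=\infty$. Define
$$t_+(\rho)=\frac{\nu}{\nu-2}\big(\operatorname{tr}W+\rho^2+2\lambda_1+2\lambda_2\big),\qquad t_-(\rho)=\operatorname{tr}W+\rho^2-\lambda_1 .$$

**Theorem 3.1.** Let $\|b\|=\sigma\rho$ and $t>0$.

**a)** If $3\le\nu\le\infty$ and $t\ge t_+(\rho)$, then $\mathbb P(T>t)\le\mathbb P(T_1(\rho)>t)$.

**b)** If $3\le\nu\le\infty$ and $t\le t_-(\rho)$, then $\mathbb P(T<t)\le\mathbb P(T_1(\rho)<t)$.

**c)** If $\nu\le2$, then $\mathbb P(T_1(\rho)>t)\le\mathbb P(T>t)\le\mathbb P(T_d(\rho)>t)$ for every $t$.

**d)** For $\nu=\infty$ both ranges are sharp. Given $\lambda_1>\lambda_2>0$, part a) fails for some $W,b$ if $2\lambda_1+2\lambda_2$ is replaced by any smaller number. Given $\lambda_1$, part b) fails for some $W,b$ if $-\lambda_1$ is replaced by any larger number.

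*Remarks:* One might hope that the top eigenvector is least favorable at every level. This is false. For $\nu=\infty$, $\rho>0$ and $\lambda_1>\lambda_d$, the variables $T_1(\rho)$ and $T_d(\rho)$ have equal means and unequal variances, so their tails cross.

For $\nu\ge3$, any $\alpha\in(0,1)$ and any weights with $r^2\ge0$, the critical values $\max\{q_+,t_+(r)\}$ and $\min\{q_-,t_-(r)\}$ still give level $\alpha$. Part b) also gives an exact power calculation: if $q_+\le t_-(\rho)$, the smallest power over $\|b\|\ge\sigma\rho$ is $\mathbb P(T_1(\rho)>q_+)$.

## 4. Pooling with Unknown Noise Ratios

Now let every $\sigma_i$ be unknown. Let $\hat\sigma_i^2$ be the residual variance of site $i$, on $\nu_i\ge3$ degrees of freedom. Use $T=\|D\|^2/\hat\sigma_1^2$ and $\nu=\nu_1$. Both $W$ and $r^2$ depend on $\kappa$, but $M_0$ does not. This is why estimating $\kappa$ has no first-order effect on the critical values.

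We use the method of Berger and Boos (1994). Fix $0<\gamma<\alpha<1/2$. Let $\mathcal C$ be the product of the equal-tailed $F$ intervals for $\kappa_2,\dots,\kappa_k$, each of coverage $1-\gamma/(k-1)$. If $r^2(\kappa)\ge0$, compute the quantiles $q_\pm$ at level $\alpha-\gamma$ and set
$$c_+(\kappa)=\max\{q_+,t_+(r)\},\qquad c_-(\kappa)=\min\{q_-,t_-(r)\}.$$
Otherwise set $c_\pm(\kappa)=0$. Reject $H_0$ if $T>\sup_{\mathcal C}c_+$, and reject $H_0'$ if $T<\inf_{\mathcal C}c_-$.

**Theorem 4.1.** **a)** For all designs and fixed weights, both tests have level $\alpha$ over all coefficients and all variances.

**b)** Consider a sequence of problems and ratio vectors $\kappa$ satisfying (2), with $m\to\infty$, $\gamma\to0$ and $\log(k/\gamma)=o(\min_i\nu_i)$. Against alternatives with ratio vector $\kappa$, both tests have separation $(z_\alpha+z_\eta+o(1))v$. No test that has level $\alpha$ over all coefficients and variances has asymptotically smaller separation.

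*Remarks:* Compared with Theorem 2.3, the only change in the optimal constant is that $\nu_1$ replaces $\sum_i\nu_i$.

## 5. Conclusions

Whether pooling lowers the MSE can be tested directly, in both directions, with exact size and asymptotically optimal separation. We assume Gaussian noise and a design of full column rank at the reference site, and weights that do not depend on its responses. We do not claim that $0.05$ is the largest level allowed in Theorem 2.2, or that the tests are exactly minimax for finite $m$. The tests of Section 4 may be conservative in finite samples.

## Appendix A. Proof of Theorem 3.1

Take $\sigma=1$. Write $\Gamma_a$ for a gamma variable of shape $a$ and unit scale. Summands are always independent. Let $\mathrm{Leb}_\ell$ be Lebesgue measure on $[0,\ell]$.

Call a measure $\mu$ *elementary* if it is a finite nonnegative combination of measures $\mathrm{Leb}_\ell$ and point masses $\delta_\ell$ with $\ell>0$. Define $X_\mu\ge0$ by
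$$\log\mathbb Ee^{sX_\mu}=K_\mu(s):=\int\frac{s}{1-\ell s}\,\mu(d\ell).$$
The measure $a\,\mathrm{Leb}_\ell$ corresponds to $\ell\Gamma_a$, and a point mass corresponds to a compound Poisson sum of exponentials. The mean of $X_\mu$ is the total mass $|\mu|$, and its $j$th cumulant is $j!\int\ell^{j-1}d\mu$. The analytic continuation of $e^{K_\mu(s)}$ is bounded for large $|s|$. With $b_j=e_j^Tb$, the variable $\|D\|^2$ corresponds to
$$\mu=\sum_j\Big(\tfrac12\mathrm{Leb}_{2\lambda_j}+b_j^2\,\delta_{2\lambda_j}\Big). \tag{4}$$

### A.1 The sign of a contour integral

**Lemma A.1.** Let $\mu$ be elementary and supported in $[0,L]$, with $\mu\ge\varepsilon\,\mathrm{Leb}_L$ for some $\varepsilon>0$. For $c,n>0$ put
$$H(s)=K_\mu(s)-n\log(1+cs)\quad\text{on}\quad\Omega=\mathbb C\setminus\big((-\infty,-1/c]\cup[1/L,\infty)\big).$$
Let $A$ be analytic on $\Omega$ and real on $\Omega\cap\mathbb R$, with $Ae^H\to0$ and $A'e^H=O(|s|^{-2})$ at infinity. Suppose that $\operatorname{Im}A\ge0$ at every point of the upper half-plane where $\operatorname{Im}H=0$. Then
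$$\frac1{2\pi i}\int_{-i\infty}^{i\infty}A'e^H\,ds\ge0 .$$

*Proof.* Write $1+cs=Re^{i\vartheta}$ with $0<\vartheta<\pi$. Since $\operatorname{Im}\frac{s}{1-\ell s}=\operatorname{Im}s/|1-\ell s|^2$,
$$\frac{\operatorname{Im}H}{\sin\vartheta}=\frac Rc\int\frac{\mu(d\ell)}{|1+\ell/c-(\ell/c)Re^{i\vartheta}|^2}-\frac{n\vartheta}{\sin\vartheta}.$$
The right side has strictly negative derivative in $\vartheta$ and tends to $-\infty$ as $\vartheta\to\pi$.

Consider the limit of the first term as $\vartheta\downarrow0$. It increases continuously and strictly from $0$ to $\infty$ for $0<R<1+c/L$. It is infinite for $R\ge1+c/L$, because $\mu\ge\varepsilon\,\mathrm{Leb}_L$. Let $R_0$ be the radius at which it equals $n$.

For each $R>R_0$, the function $\operatorname{Im}H$ has exactly one zero $\vartheta(R)$. This zero is smooth in $R$ by the implicit function theorem. It tends to $0$ as $R\downarrow R_0$, since $\operatorname{Im}H<0$ on the open semicircle of radius $R_0$. The zeros thus form a curve from a real point of $\Omega$ to infinity.

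On this curve $H$ is real. Put $z=\log R+i\vartheta$, and let a dot denote the derivative along the curve with respect to $\log R$. Since $\dot H=H_z(1+i\dot\vartheta)$ is real,
$$\dot H=(1+\dot\vartheta^2)\operatorname{Re}H_z=(1+\dot\vartheta^2)\,\partial_\vartheta\operatorname{Im}H<0 .$$

Let $F$ be a primitive of $A'e^H$ on $\Omega$ that is real on $\Omega\cap\mathbb R$. By the decay assumption, $F$ has a limit $F(\infty)$ in the upper half-plane. The integral in the lemma equals $\operatorname{Im}F(\infty)/\pi$. Along the curve, $\operatorname{Im}(F-Ae^H)$ starts at $0$, tends to $\operatorname{Im}F(\infty)$, and has derivative $-(\operatorname{Im}A)e^H\dot H\ge0$. ∎

**Lemma A.2.** Let $3\le\nu<\infty$, and let $\psi$ be the density of $tV$. Let $\mu$ be elementary and supported in $[0,L]$.

**a)** Suppose $\mu\ge\varepsilon\,\mathrm{Leb}_L$ for some $\varepsilon>0$, and $X=X_\mu+\ell\Gamma_1+\ell'\Gamma_1'$ with $0<\ell,\ell'\le L$. If $\mathbb EX\le t(\nu-2)/\nu$, then $\mathbb E\psi'(X)\ge0$.

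**b)** Suppose $X=X_\mu+L\Gamma_{3/2}$. If $|\mu|\ge t$, then $\mathbb E\psi'(X)\le0$.

*Proof.* Put $a=\nu/2$ and $c=t/a$, so that $tV\sim c\Gamma_a$. In both cases $X$ has a bounded density and $\mathbb Ee^{sX}=O(|s|^{-3/2})$ on the imaginary axis. Also $\psi$ is absolutely continuous on $\mathbb R$ with $\psi'\in L^1$. We may therefore differentiate the Fourier inversion formula for $\mathbb E\psi(X+x)$ at $x=0$:
$$\mathbb E\psi'(X)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}s\,\mathbb E[e^{sX}]\,(1+cs)^{-a}\,ds. \tag{5}$$
Below, $y=\operatorname{Im}s>0$ and $\vartheta=\arg(1+cs)$. If $\operatorname{Re}s\ge0$, then $\vartheta\le\tan\vartheta\le cy$.

a) Apply Lemma A.1 to the measure $\bar\mu=\mu+\mathrm{Leb}_\ell+\mathrm{Leb}_{\ell'}$ of $X$, with
$$n=a-1,\qquad A(s)=\frac{cs-\log(1+cs)}{c^2}.$$
Then $A'=s/(1+cs)$, so $A'e^H$ is the integrand of (5), and the decay conditions hold. Since $\operatorname{Im}A=(cy-\vartheta)/c^2$, only points with $\operatorname{Re}s<0$ need checking. There $|1-xs|\ge1$ for $x\ge0$. If $\operatorname{Im}H=0$, it follows that
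$$n\vartheta=y\int\frac{\bar\mu(dx)}{|1-xs|^2}\le y\,\mathbb EX\le ncy .$$

b) We may add $\varepsilon\,\mathrm{Leb}_L$ to $\mu$ and afterwards let $\varepsilon\to0$ in (5), by dominated convergence. Apply Lemma A.1 with
$$n=a,\qquad w=1-Ls,\qquad A(s)=-\frac2{L^2}\big(w^{1/2}+w^{-1/2}\big).$$
Then $A'=-sw^{-3/2}$, so $A'e^H$ is minus the integrand of (5). The decay conditions hold because $a\ge3/2$. As $w$ lies in the lower half-plane, $\operatorname{Im}A$ has the sign of $|w|-1$.

Suppose $|w|<1$. Then $\operatorname{Re}s>0$, and by convexity $|1-\ell s|<1$ for all $0<\ell\le L$. Hence
$$\operatorname{Im}K_\mu(s)>y|\mu|\ge yt=acy\ge a\vartheta,$$
so $\operatorname{Im}H>0$. Thus $\operatorname{Im}A\ge0$ wherever $\operatorname{Im}H=0$. ∎

### A.2 Parts a), b) and c)

Let $\mu_0,\mu_1$ be elementary measures on $[0,L]$. Suppose that $\mu_1$ is obtained by moving mass of $\mu_0$ upward:
$$\mu_1-\mu_0=\int(\delta_{\ell'}-\delta_\ell)\,\Pi(d\ell,d\ell'),$$
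where $\Pi$ is a finite positive measure on $\{0<\ell\le\ell'\le L\}$. Let $X_u$ correspond to $\mu_u=(1-u)\mu_0+u\mu_1$, and put
$$g(x)=\mathbb E(X_1-x)_+-\mathbb E(X_0-x)_+ .$$
The two means agree, so for $s<0$,
$$\int_0^\infty e^{sx}g(x)\,dx=\frac{e^{K_{\mu_1}(s)}-e^{K_{\mu_0}(s)}}{s^2}=\int_0^1\!\!\int\frac{(\ell'-\ell)\,e^{K_{\mu_u}(s)}}{(1-\ell s)(1-\ell's)}\,d\Pi\,du .$$
By uniqueness of Laplace transforms, $g$ is the corresponding positive mixture of the densities of $X_u+\ell\Gamma_1+\ell'\Gamma_1'$. In particular $g\ge0$, so $X_1$ dominates $X_0$ in convex order.

If $\nu\le2$, the distribution function $\Psi$ of $tV$ is concave on $[0,\infty)$. Hence $\mathbb P(X_1>tV)=\mathbb E\Psi(X_1)\le\mathbb E\Psi(X_0)$. Moving the point masses in (4) up to $2\lambda_1$, or down to $2\lambda_d$, proves c).

If $3\le\nu<\infty$, then $\Psi(x)=\int\psi'(y)(x-y)_+dy$, and Fubini's theorem gives
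$$\mathbb P(X_1>tV)-\mathbb P(X_0>tV)=\int_0^1\!\!\int(\ell'-\ell)\,\mathbb E\psi'(X_u+\ell\Gamma_1+\ell'\Gamma_1')\,d\Pi\,du. \tag{6}$$
Take $L=2\lambda_1$, and let $X_1$ be the numerator of $T_1(\rho)$. Then $\mu_u\ge\frac u2\mathrm{Leb}_L$. If $\Pi$ is supported on $\{\ell+\ell'\le2\lambda_1+2\lambda_2\}$, Lemma A.2a) gives
$$\mathbb P(X_0>tV)\le\mathbb P(T_1(\rho)>t)\qquad\text{for }t\ge t_+(\rho). \tag{7}$$
Part a) follows with $\mu_0$ as in (4) and $\Pi=\sum_{j\ge2}b_j^2\,\delta_{(2\lambda_j,L)}$.

For b), use the same $\Pi$. The variable in (6) has the law of $X_\mu+L\Gamma_{3/2}$, where
$$\mu=\mu_u-\tfrac12\mathrm{Leb}_L+\mathrm{Leb}_{2\lambda_j}$$
is elementary and has mass $t_-(\rho)+2\lambda_j\ge t$. Lemma A.2b) shows that (6) is nonpositive.

For $\nu=\infty$, let $\nu\to\infty$ in these inequalities. The numerators have continuous laws, so the probabilities converge.

### A.3 Part d)

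For the upper range, keep $\lambda_1>\lambda_2$ and add $J$ eigenvalues equal to $\sqrt{w/(2J)}$. Let $b=\rho e_1$ or $b=\rho e_2$, with $\rho>0$. Let $\bar Q$ be the centered contribution of the first two coordinates to $T$. As $J\to\infty$,
$$\mathbb P(T>\operatorname{tr}W+\rho^2+x)\to\mathbb E\,\Phi\Big(\frac{\bar Q-x}{\sqrt w}\Big)=\frac12-\frac{x}{\sqrt{2\pi w}}-\frac{\mathbb E(\bar Q-x)^3}{6\sqrt{2\pi}\,w^{3/2}}+O(w^{-5/2}).$$
The third moment for $e_1$ exceeds that for $e_2$ by $12\rho^2(\lambda_1-\lambda_2)(2\lambda_1+2\lambda_2-x)$. If $x<2\lambda_1+2\lambda_2$, take $w$ and then $J$ large. The direction $e_2$ then has the larger tail.

For the lower range, scale to $\lambda_1=1$ and fix $x>0$. Take $W=\operatorname{diag}(1,\varepsilon)$ and $b=(u,\sqrt{\rho^2-u^2})$. As $\varepsilon\to0$,
$$\mathbb P(T<t_-(\rho)+x)\to f(u):=\Phi(\sqrt{u^2+x}-u)-\Phi(-\sqrt{u^2+x}-u).$$
We have $f(u)>1/2$ for large $u$, and $f(u)\to1/2$. Choosing $u$ large and then $\rho$ much larger gives $f(u)>f(\rho)$. ∎

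## Appendix B. Proof of Theorem 2.2

The statistic $T$ is stochastically increasing in each $|b_j|/\sigma$, so it suffices to consider $\|b\|=\sigma r$. The value $\alpha$ is attained at the eigenvector that defines the quantile. The case $d=1$ is now immediate, and the case $\nu\le2$ follows from Theorem 3.1c).

In the remaining cases, write $t_\pm=t_\pm(r)$. By Theorem 3.1 it is enough to show that $q_-\le t_-$ and $q_+\ge t_+$. We use two published facts.

- $\mathbb P(\Gamma_a>a)$ increases with $a>0$ (Pinelis, 2021). It is therefore at most its limit $1/2$, and at least $0.317$ for $a\ge1/2$.
- A nonzero positive semidefinite central Gaussian quadratic form $Y$ satisfies $\mathbb P(Y\le x\mathbb EY)\ge\inf_n\mathbb P(\chi_n^2/n\le x)$ for $x>0$ (Székely and Bakirov, 2003). With the first fact, this gives $\mathbb P(Y\le\mathbb EY)\ge1/2$.

Scale to $\lambda_1=1$, so that $r^2\ge1+\lambda_2$ by (2). Put $Y=\sum_{j\ge2}\lambda_jZ_j^2$ and $y=\mathbb EY$.

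*Lower quantile.* Since $t_-=r^2+y$ and $r\ge1$,
$$\mathbb P(T_1(r)\le t_-)\ge\mathbb P(-2\le Z_1\le0)\,\mathbb P(Y\le y)\,\mathbb P(V\ge1)\ge0.477\cdot0.5\cdot0.317>0.05.$$
If $\nu=\infty$, the last factor is 1 and the bound exceeds $0.1$.

*Upper quantile, $\nu\in\{3,4,5\}$.* Let $\mu_1$ correspond to the numerator of $T_1(r)$, and let $\mu_0$ be its image under $\ell\mapsto\varepsilon\ell$. This measure is elementary, and (7) applies when $\varepsilon\le\lambda_2$. As $\varepsilon\to0$, the variance of $X_0$ vanishes and $X_0\to M_0$. Since $2+2\lambda_2\le M_0$,
$$\mathbb P(T_1(r)>t_+)\ge\mathbb P(M_0>t_+V)\ge\mathbb P\big(\chi^2_\nu<(\nu-2)/2\big).$$
The three values exceed $0.081$, $0.090$ and $0.086$.

*Upper quantile, $\nu\ge6$.* Apply the same contraction only to the part of $\mu_1$ that represents $Y$. Put $\bar r^2=r^2+3+2\lambda_2$ and $U=\chi^2_\nu/(\nu-2)$. Then (7) gives
$$\mathbb P(T_1(r)>t_+)\ge\mathbb P\big((r+Z_1)^2+y>(\bar r^2+y)U\big). \tag{8}$$
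Here $\bar r\ge2$. Also $\lambda_2\le\min(1,r^2-1)$, so
$$\bar r-r\le\min\{\sqrt{3r^2+1},\sqrt{r^2+5}\}-r\le\sqrt7-\sqrt2<1.232.$$
For $\nu=\infty$, (8) holds with $U=1$ by passing to the limit. Its right side is then at least $1-\Phi(1.232)>0.1089$.

For finite $\nu$, the event in (8) occurs if $U\le1$ and $Z_1>1.232-(1-U)$, because $\bar r(1-\sqrt U)\ge1-U$. The normal density exceeds $0.1867$ on $[0,1.232]$. So (8) is at least
$$0.1089\,\mathbb P(U\le1)+0.1867\,\mathbb E(1-U)_+ . \tag{9}$$
Put $n=\nu/2-1\ge2$ and $p_n=n^ne^{-n}/\Gamma(n+1)$. Since $U\sim\Gamma_{n+1}/n$, integration by parts gives
$$\mathbb P(U\le1)=\mathbb P(\Gamma_n\le n)-p_n\ge\tfrac12-p_n,\qquad \mathbb E(1-U)_+=p_n-\frac{\mathbb P(U\le1)}n .$$
Stirling's bound gives $p_n\ge0.38x$, where $x=n^{-1/2}$. As $0.1089-0.1867/n>0$, the quantity (9) is at least
$$0.0544-\frac{0.0934}n+p_n\Big(0.0778+\frac{0.1867}n\Big)\ge0.0544+x\,(0.0295-0.0934x+0.0709x^2).$$
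The quadratic is always above $-0.0013$, and $x<1$. The bound therefore exceeds $0.05$. ∎

## Appendix C. Proof of Theorem 2.3

### C.1 Limit laws

For b), take any sequence of problems with $m\to\infty$. After passing to a subsequence, $r^2/v$ converges in $(0,\infty]$ and one of two cases holds.

- Case I: $\nu\to\infty$, including $\nu=\infty$. Put $\omega=0$.
- Case II: $\nu$ is constant and finite. Put $\omega=\sqrt{2/\nu}$.

Let $u^2=2\operatorname{tr}W^2+4\lambda_1r^2$. By (2), $u^2\asymp\lambda_1M_0$. Thus $\lambda_1=o(v)$ and $v/M_0\to\omega$. In Case I, $M_0/\nu=o(v)$. In Case II, $u=o(v)$.

Let $Q$ be the squared norm of a Gaussian vector, independent of $V$, whose covariance has norm $O(\lambda_1)$. Suppose $\mathbb EQ=M_0+(h+o(1))v$ with $1+\omega h>0$. In Case I, suppose also that $\operatorname{Var}Q=u^2+o(v^2)$. Then, for $1+\omega x>0$,
$$\mathbb P(Q/V\le M_0+xv)\to F_h(x):=\begin{cases}\Phi(x-h)&\text{in Case I},\\[2pt] \mathbb P\big(V\ge\frac{1+\omega h}{1+\omega x}\big)&\text{in Case II}.\end{cases} \tag{10}$$
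Indeed, in Case I the variable $(Q-M_0V)/v$ has mean tending to $h$ and variance tending to 1. Its higher cumulants vanish in the limit by the formula in Appendix A, and $V\to1$. In Case II, $Q/M_0\to1+\omega h$ in probability.

The limit is continuous, strictly increasing in $x$ and strictly decreasing in $h$. It applies to $T$ when $\mathcal R=hv$ and $b$ is parallel to $e_1$. In Case II it applies for every direction of $b$. Hence $(q_\pm-M_0)/v\to x_\pm$, where $F_0(x_+)=1-\alpha$ and $F_0(x_-)=\alpha$. Define $h_-<0<h_+$ by
$$F_{h_+}(x_+)=\eta,\qquad F_{h_-}(x_-)=1-\eta .$$
In Case I, $h_\pm=\pm(z_\alpha+z_\eta)$.

### C.2 Upper bound

Fix $h>h_+$. By monotonicity, the worst power of the first test over $\mathcal R\ge hv$ occurs at $\mathcal R=hv$. In Case I, $h>x_+$, so eventually $q_+\le M_0+hv-\lambda_1$. Theorem 3.1b) then shows that $e_1$ is the worst direction. In Case II all directions have the same limit. In both cases the worst type II error tends to $F_h(x_+)<\eta$.

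The second test is handled in the same way, with $h$ slightly below $h_-$. In Case I, Theorem 3.1a) applies because eventually $q_-\ge\frac\nu{\nu-2}(M_0+hv+4\lambda_1)$. The two separations are therefore at most
$$(1+o(1))\,h_+v\qquad\text{and}\qquad(1+o(1))\min\{|h_-|v,\ r^2\}. \tag{11}$$

### C.3 Lower bound

We use a Gaussian prior, as is standard in minimax testing (Ingster and Suslina, 2003). We choose it so that thresholding $T$ is exactly a likelihood ratio test.

Fix $h<h'$ and $x$ in the domain of (10), with $r^2+hv\ge0$, and put $t=M_0+xv$. Let $P$ be a model with $\sigma=1$ and $b=\sqrt{r^2+hv}\,e_1$. Define $P'$ by
$$\frac{dP'}{dP}\propto\exp\{s(\|D\|^2-t\hat\sigma^2)\},\qquad s=\frac{h'-h}{(1+\omega x)(1+\omega h)\,v}.$$
This is eventually well defined because $s\lambda_1\to0$. The region $\{T>t\}$ is a Neyman–Pearson region for $P$ against $P'$.

Under $P'$, the residual coordinates are independent centered normal variables with variance $\tilde\sigma^2=(1+2st/\nu)^{-1}\le1$. Independently, $\hat\theta$ is Gaussian with covariance $(I-2sN^TN)^{-1}\succeq\tilde\sigma^2I$. Thus $P'$ is a mixture of models with noise level $\tilde\sigma$, under a Gaussian prior on $\theta$.

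Put $B=(I-2sW)^{-1}$. Under $P'$ we have $D\sim N(Bb,BW)$. By Lemma 2.1, the prior mean of $M_0+\mathcal R$ is
$$\frac{\operatorname{tr}BW+\|Bb\|^2}{\tilde\sigma^2}=\big(M_0+hv+su^2+o(v)\big)\Big(1+\frac{2st}\nu\Big)=M_0+(h'+o(1))v .$$
The prior covariance of the bias is $BW-\tilde\sigma^2W\preceq\varepsilon W$, where $\varepsilon=o(1)$ in Case I and $\varepsilon=O(1)$ in Case II. The prior variance of $\mathcal R$ is therefore $O(\varepsilon\lambda_1M_0)=o(v^2)$. So $\mathcal R/v\to h'$ in prior probability. Moreover, (10) applies to $Q=\|D\|^2/\tilde\sigma^2$ under $P'$, giving
$$P(T\le t)\to F_h(x),\qquad P'(T\le t)\to F_{h'}(x).$$

For $H_0$, take $h=0$ and $0<h'<h_+$. Choose $x$ slightly below $x_+$, so that $1-F_0(x)>\alpha$ and $F_{h'}(x)>\eta$. By the Neyman–Pearson lemma, every level-$\alpha$ test accepts under $P'$ with probability at least $F_{h'}(x)-o(1)$. Hence $\delta^*\ge(h'-o(1))v$.

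For $H_0'$, take $h<0$ with $|h|<\min\{|h_-|,\lim r^2/v\}$. Choose $x$ slightly above $x_-$, and then $h'>0$ small, so that $F_h(x)<1-\eta$ and $F_{h'}(x)>\alpha$. A level-$\alpha$ test rejects under $P'$ with probability at most $\alpha+o(1)$. By the Neyman–Pearson lemma, its power under $P$ is at most $F_h(x)+o(1)$. Hence eventually $\delta^*\ge|h|v$.

These bounds match (11). In Case I, $r^2/v\to\infty$, which gives the stated constant. This proves b).

### C.4 Part a)

By b), we may assume $m\le m_0(\alpha,\eta)$. Scale to $\lambda_1=1$, so that $r\ge1$ and $M_0\le2m_0$. The laws of $V$ and $1/V$ are tight over $1\le\nu\le\infty$, so Markov's inequality bounds $q_+$ by a constant. The inequalities $\|D\|\ge\|b\|-\|D-b\|$ and $\mathbb E\|D-b\|^2\le\sigma^2m_0$ then bound the separation of the first test by a constant. That of the second is at most $r^2\le m_0$.

Conversely, take $\sigma=1$ and $\theta=N^Tb$, with $b=re_1$ or $b=(r\pm0.4)e_1$. The perturbed values of $\theta$ are at distance $0.4$ from the unperturbed one. The corresponding laws are thus within $0.4<1-\eta-\alpha$ in total variation. For both hypotheses, $\delta^*\ge0.8r-0.16\ge0.64$. ∎

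## Appendix D. Remaining Proofs

*Proof of Proposition 2.4.* The law of the statistic depends only on the noncentrality $\|G^{-1/2}\Delta\beta\|^2/\sigma^2$. If $k\ge3$, the linear map $\Delta\beta\mapsto b$ from $\mathbb R^{(k-1)p}$ to $\mathbb R^p$ has a nontrivial kernel. Every noncentrality therefore occurs with $b=0$, which lies in $H_0$.

If $k=2$, the map is invertible and the noncentrality is $b^TW^{-1}b/\sigma^2$. It takes the same value at the null point $b=\sigma re_p$ and at $b=\sigma r\sqrt{\lambda_1/\lambda_p}\,e_1$. At the latter point $\mathcal R=(\lambda_1/\lambda_p-1)r^2$. ∎

*Proof of Corollary 2.5.* In a), profiling out the site-specific coefficients gives the stated projection. The removed coordinates have unrestricted means and can be appended to $\hat\theta$ in (3). In b), Lemma 2.1 has the same proof, and $N$ becomes $AN$. Condition (2) again holds when $\tau_i\le\sigma_1/\sigma_i$, since then $W\preceq W_0$.

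In c), let $\tilde\beta$ be any weighted least squares fit to the external sites. Then $D=S^{-1}(S-S_1)(\tilde\beta-\hat\beta_1)$. Conditionally on the external data, (3) holds with $\hat\theta=S_1^{1/2}(\hat\beta_1-\tilde\beta)$. We still have $\operatorname{Cov}(D,\hat\beta_1)=-\sigma^2W_0$, and $W\preceq W_0$ gives (2). ∎

*Proof of Theorem 4.1.* a) The true $\kappa$ lies outside $\mathcal C$ with probability at most $\gamma$. If it lies inside, rejection implies that $T$ passes the fixed threshold $c_\pm(\kappa)$. When $r^2(\kappa)\ge0$, this has null probability at most $\alpha-\gamma$, by Theorem 3.1 and monotonicity. When $r^2(\kappa)<0$, the hypothesis $H_0$ is false and the event $T<c_-(\kappa)$ is empty.

b) By chi-square concentration, the ratio of the endpoints of each interval tends to 1 uniformly. On the event $\kappa\in\mathcal C$, every $\kappa'\in\mathcal C$ therefore has $\kappa_i'/\kappa_i=1+o(1)$ uniformly in $i$.

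The matrix $W(\kappa)$ has the form $\sum_i\kappa_iW^{(i)}$ with $W^{(i)}\succeq0$. Replacing $\kappa$ by $\kappa'$ thus multiplies every eigenvalue by $1+o(1)$. By (2) it does the same to $r^2$, and it leaves $M_0$ unchanged. Now (10) and $t_\pm=M_0+o(v)$ give, uniformly over $\mathcal C$,
$$c_\pm(\kappa')=M_0\pm(z_\alpha+o(1))v .$$
The upper bound follows as in Section C.2.

For the lower bound, repeat Section C.3 with $\hat\sigma_1^2$ in the exponent. The tilt changes the residual variance of site 1 to $\tilde\sigma^2=1-o(1)$ and leaves those of the other sites unchanged. It increases the covariance of the fitted values, so $P'$ is again a Gaussian mixture of models. In these models the covariance of $D$ lies between $\tilde\sigma^2W$ and $W$. The bound on the prior variance is therefore unchanged. So is the prior mean, by the first identity of Lemma 2.1.

The ratio vectors under $P$ and $P'$ differ by the factor $\tilde\sigma^2$. Choose the external variances so that the one playing the role of the alternative has ratio vector $\kappa$. As above, this affects $W$, $r^2$ and $v$ only by factors $1+o(1)$. The Neyman–Pearson argument then applies as before. ∎
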